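\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\xhdr}[1]{\vspace{3pt}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ON}{\mathsf{ON}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\us}{u^{\mathsf{s}}}
\newcommand{\uns}{u^{\mathsf{ns}}}
\newcommand{\umix}{u^{\mathsf{mix}}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{The Price of Strategic Reward Signaling\\ in Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

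\begin{abstract}
In a prophet inequality with strategic reward signaling, each reward belongs to a player who designs what the searcher learns about it, and who wants to be selected. Tang, Xu, Zhang and Zhu call a threshold policy $\alpha$-robust if it earns half of the prophet value from honest players and an $\alpha$ fraction from strategic ones. They obtained $\alpha\approx0.316$ for one item and asked whether static or dynamic thresholds can be $1/2$-robust.

We answer this question and extend the theory to arbitrary downward-closed constraints.
(1) The optimal robustness of randomized dynamic thresholds lies between $0.42$ and $0.43$. The guarantee holds for every matroid, and the impossibility holds for one item.
(2) Under every downward-closed constraint, deterministic thresholds earn $3/4$ of the optimal full-information online value, whichever players are strategic. Hence every prophet inequality for such a constraint survives strategic signaling.
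(3) For matroids, deterministic thresholds earn $1/(5-4\ln2)\approx0.449$ of the ex-ante relaxation, whichever players are strategic.
The constants in (2) and (3) are optimal when a player's decision to be strategic may depend on his threshold.
\end{abstract}

\section{Introduction}

A searcher inspects independent nonnegative rewards one at a time, and must accept or discard each on the spot. The prophet inequality of Krengel and Sucheston \cite{KS} says that she can earn half as much as a prophet who sees all rewards in advance. Samuel-Cahn \cite{SC} showed that a threshold suffices. Because thresholds can be read as prices, this result has become a basic tool of mechanism design, with extensions to matroids \cite{KW} and combinatorial auctions \cite{FGL,CC}.

These results assume that the searcher sees each reward. A job candidate or a seller, however, has some control over what she sees. Tang, Xu, Zhang and Zhu \cite{TXZZ} model this by Bayesian persuasion \cite{KG}. The owner of each reward chooses a signaling scheme, and is accepted if the posterior mean of his reward reaches the threshold. His best response is to pool high rewards with as many low ones as the threshold allows.

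A searcher who knows that a player is strategic can undo the pooling by raising his threshold. The difficulty is that the raised threshold turns away good rewards from an honest player. Tang et al.\ therefore ask for \emph{$\alpha$-robust} policies, which keep the ratio $1/2$ with honest players and achieve ratio $\alpha$ with strategic ones. They prove that, for one item, a static threshold is $\frac{1-1/e}{2}$-robust. They leave open whether any threshold policy, static or dynamic, is $1/2$-robust. Behind this lies a broader question: how much of the theory of prophet inequalities remains when the searcher does not know who is strategic?

\xhdr{Our Results}
We show that $1/2$-robustness is impossible, and we locate the optimal robustness to within $0.01$. Every matroid has a randomized $0.42$-robust threshold policy (Theorem~\ref{thm:robust}). Even for one item, there are instances with no $0.43$-robust threshold policy, and deterministic thresholds cannot guarantee more than $3/8$ (Theorem~\ref{thm:hard}).

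For the broader question we allow any mixture of honest, strategic and partly strategic players. Under every downward-closed constraint, deterministic thresholds earn $3/4$ of the value of the best online policy that sees the rewards (Theorem~\ref{thm:general}). So any $\alpha$-approximate prophet inequality becomes a $3\alpha/4$-approximate one for all mixtures at once. The same argument applies to combinatorial auctions with an unknown mixture of utility maximizers and value maximizers (Theorem~\ref{thm:auction}). For matroids we improve the resulting ratio $3/8$ to $1/(5-4\ln 2)$, even against the ex-ante relaxation (Theorem~\ref{thm:mix}). Both $3/4$ and $1/(5-4\ln2)$ are optimal for their benchmarks in this model (Propositions~\ref{prop:tight34} and~\ref{prop:tightmix}).

The guarantees rest on three ideas. First, the geometric mean of a target reward and the opportunity cost of accepting is a threshold that works against every kind of player. Second, a concave potential assigns each element of a matroid one number, its level, which plays the role of the remaining time in a single-item problem. Third, the event that a reward exceeds a base price can be charged to the honest setting and credited to the strategic one. These two terms cancel in a weighted sum of the payoffs.

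\xhdr{Additional Related Work}
Facing a threshold, a strategic player behaves like a buyer who maximizes value subject to a return-on-investment constraint in expectation. Deng, Mirrokni and Zhang \cite{DMZ} study posted prices for such buyers. They reduce personalized pricing to the classic problem when buyers are known to be value maximizers, and obtain $\frac{1-1/e}{2}$ with an anonymous price. Jiang and Skoulakis \cite{JS} study the revenue of anonymous prices in mixed populations. Kroll and Reiffenh\"auser \cite{KR} prove prophet inequalities for mixed objectives and budgets. Their spending constraint holds in each realization, which rules out the pooling studied here.

Pricing by opportunity cost is standard; see \cite{KW} and the general reduction to posted prices of Banihashem et al.\ \cite{BHKKO}. Our decomposition of a matroid into blocks is that of Abdi et al.\ \cite{ABHM}, with a free density parameter. Kalantarzadeh and Pashkovich \cite{KP} use a related decomposition. Our levels come from the principal partition \cite{Fuj}, and are the water levels that Hathcock et al.\ \cite{HJPSZ} use for online assignment. We apply them to the expected excess of future players, in order to bound the cost of a contraction.

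\section{Preliminary}\label{sec:prelim}

\xhdr{Classic prophet inequality}
Players $1,\dots,N$ arrive in this order. Their rewards $X_i\ge0$ are independent, with known distributions and finite means. The searcher earns the sum of the accepted rewards. The accepted set must belong to a downward-closed family $\mathcal F$. The prophet value is $\OPT=\E[\max_{A\in\mathcal F}\sum_{i\in A}X_i]$. We write $\ON$ for the value of the best online policy that observes each reward on arrival.

For a matroid with rank function $r$, the \emph{ex-ante relaxation} $\EA$ is the supremum of $\sum_i\E[X_ia_i(X_i)]$ over functions $a_i:[0,\infty)\to[0,1]$ such that $\sum_{i\in F}\E[a_i(X_i)]\le r(F)$ for every $F$. The prophet's conditional selection probabilities are feasible, so $\OPT\le\EA$. We abbreviate $A\cup\{i\}$ to $A+i$, $\sum_{i\in F}w_i$ to $w(F)$, and $\E[X\one_B]$ to $\E[X;B]$.

\xhdr{Game Timeline}
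A \emph{dynamic threshold policy} treats player $i$ as follows.
(1) The searcher announces a threshold $T\in[0,\infty]$. It may depend on her earlier accept/reject decisions and on her random coins, and it is $\infty$ if accepting $i$ is infeasible.
(2) Knowing $T$ but not $X_i$, the player commits to a signaling scheme.
(3) The searcher sees the scheme and its signal, and accepts if and only if the posterior mean of $X_i$ is at least $T$.
For one item, all thresholds can be announced at the start, as in \cite{TXZZ}.

\xhdr{Players' behavior}
A player's \emph{response} is the function $a(x)=\Pr[\text{accepted}\mid X_i=x]$. An \emph{honest} player reveals his reward, so $a(x)=\one\{x\ge T\}$. A \emph{strategic} player maximizes his probability of acceptance. Let $\uns$ be the searcher's expected payoff when all players are honest, and $\us$ her expected payoff when all are strategic.

\begin{definition}[Robustness \cite{TXZZ}]
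A policy is \emph{$\alpha$-robust} on an instance if $\uns\ge\OPT/2$ and $\us\ge\alpha\,\OPT$.
\end{definition}

We also allow behavior between these two extremes.

\begin{definition}[Admissible Responses]
A response $a$ to a finite threshold $T$ is \emph{admissible} if $\E[(X_i-T)a(X_i)]\ge0$ and there is a cutoff $t\in[0,T]$ such that, almost surely, $a(X_i)=1$ when $X_i>t$ and $a(X_i)=0$ when $X_i<t$. The only response to $T=\infty$ is $a=0$.
\end{definition}

Let $\umix$ be the infimum of the searcher's expected payoff when each player chooses an admissible response, which may depend on his threshold and on the past. Honest responses are admissible. By Lemma~\ref{lem:strategic} below, so are strategic ones. A bound on $\umix$ therefore holds for every set of strategic players.

\section{Warm-up: The Geometric-Mean Threshold}\label{sec:warm}

We first consider one player, with reward $X$. The next lemma restates the characterization in \cite{TXZZ}.

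\begin{lemma}\label{lem:strategic}
A strategic response to $T<\infty$ maximizes $\E[a(X)]$ subject to $\E[(X-T)a(X)]\ge0$. It is admissible.
\end{lemma}

\begin{proof}
The response of any scheme satisfies the constraint, by the tower rule. Conversely, if $a$ satisfies it, the binary scheme that sends ``high'' with probability $a(X)$ is accepted with probability at least $\E[a(X)]$. This proves the first claim.

Let $a$ be optimal. If $\E[a(X)]=1$, take $t=0$. Otherwise $a$ maximizes $\E[Xa(X)]$ among rules with the same acceptance probability. Indeed, a better rule would satisfy the constraint strictly, and could be mixed with the constant rule $1$. So $a$ is a cutoff rule. Also $a(X)=1$ almost surely on $\{X\ge T\}$, since raising $a$ there preserves the constraint. Hence the cutoff can be taken in $[0,T]$.
\end{proof}

Suppose that accepting the player has opportunity cost $V$. The searcher's net benefit is
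\[
\gain(V)=\E[(X-V)a(X)].
\]

\begin{proposition}[Geometric-Mean Threshold]\label{prop:geo}
Let $B$ be an event determined by $X$, with $p=\Pr[B]>0$ and $m=\E[X\mid B]$. Let $0\le V\le m$.
\begin{enumerate}
\item[(a)] If $V\le T\le m$ and $T>0$, a strategic response has $\gain(V)\ge pm(1-V/T)$.
\item[(b)] If $T=\sqrt{mV}$, every admissible response has $\gain(V)\ge p(m-\sqrt{mV})$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $T=0$ in (b), then $V=0$ and the gain is $\E[X]\ge pm$. So let $T>0$. Consider an admissible response with cutoff $t$, and put $q=\E[a(X)]$ and $v=\E[Xa(X)]$. Then $v\ge Tq$ and $v-tq=\E[(X-t)^+]\ge p(m-t)$.

If $q\ge p$, then $v\ge pm$, and so $v-Vq\ge v(1-V/T)\ge pm(1-V/T)$. A strategic player has $q\ge p$, because $\one_B$ satisfies the constraint in Lemma~\ref{lem:strategic}. This proves (a).

If $q<p$, then $v-Vq\ge pm-t(p-q)-Vq\ge p(m-T)$. For $T=\sqrt{mV}$, the bounds in both cases equal $p(m-\sqrt{mV})$.
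\end{proof}

We combine the one-player bounds through a potential.

\begin{lemma}\label{lem:pot}
Let $\Psi_0,\dots,\Psi_N$ be functions of the accepted set, with $\Psi_N=0$. Suppose that whenever player $i$ arrives at accepted set $A$,
\begin{equation}\label{eq:step}
\gain(V)\ge\Psi_{i-1}(A)-\Psi_i(A)\qquad\text{for some }V\ge\Psi_i(A)-\Psi_i(A+i).
\end{equation}
Here the gain is averaged over the draw of the threshold, and it is $0$ for a player who is skipped with $T=\infty$. Then the searcher's expected payoff is at least $\Psi_0(\emptyset)$.
\end{lemma}

\begin{proof}
Consider the reward collected from the first $i$ players plus $\Psi_i$ of the accepted set. Its conditional expected change at step $i$ is at least $\gain(V)+\Psi_i(A)-\Psi_{i-1}(A)\ge0$.
\end{proof}

\section{Achieving $3/4$ of the Online Optimum for Arbitrary Constraints}\label{sec:general}

\begin{theorem}\label{thm:general}
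For every downward-closed constraint and all reward distributions, there is a deterministic dynamic threshold policy with $\umix\ge\frac34\ON$.
\end{theorem}

The constant cannot be improved, even for a cardinality constraint.

\begin{proposition}[Tightness of Theorem~\ref{thm:general}]\label{prop:tight34}
For every $\varepsilon>0$ there is an instance with i.i.d.\ rewards and a cardinality constraint on which every dynamic threshold policy has $\umix\le(\frac34+\varepsilon)\ON$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $W_i(A)$ be the optimal full-information online value of players $i+1,\dots,N$ when $A$ has been accepted. Put $\Psi_i=\frac34W_i$. Suppose that player $i$ arrives at $A$. If $A+i\notin\mathcal F$, then $W_{i-1}(A)=W_i(A)$, and we skip him. Otherwise let $d=W_i(A)-W_i(A+i)$. Since $\mathcal F$ is downward-closed, $d\ge0$. Backward induction gives
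\[
W_{i-1}(A)-W_i(A)=\E[(X_i-d)^+].
\]
If this is zero, we again skip him. If not, put $p=\Pr[X_i>d]$, $m=\E[X_i\mid X_i>d]$ and $V=\frac34d$, and announce $T=\sqrt{mV}$. Since $\sqrt{mV}\le m/4+V$, Proposition~\ref{prop:geo}(b) gives
\[
\gain(V)\ge p\left(\tfrac34m-V\right)=\tfrac34\E[(X_i-d)^+].
\]
This is \eqref{eq:step}, and $\Psi_0(\emptyset)=\frac34\ON$.
\end{proof}

The argument extends to combinatorial auctions. Buyer $i$ has an independent random valuation $X_i(\cdot)\ge0$ on bundles of items, with finite means and $X_i(\emptyset)=0$. On arrival he is offered a price for each bundle of unsold items. A \emph{utility maximizer} maximizes value minus price. A \emph{value maximizer} chooses a purchase rule that maximizes his expected value, subject to this being at least his expected payment.

\begin{theorem}\label{thm:auction}
In every combinatorial auction, there are deterministic dynamic bundle prices whose expected welfare is at least $3/4$ of the optimal online welfare, for every assignment of these two types to the buyers.
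\end{theorem}

The optimal online welfare is at least $\OPT/2$ for XOS valuations \cite{FGL}, and at least $\OPT/(6+\varepsilon)$ for subadditive valuations \cite{CC}. For unknown mixtures of buyers we therefore obtain the ratios $3/8$ and $1/8-\varepsilon$. These prices use the optimal online policy, and we make no claim about computing them efficiently. Proposition~\ref{prop:tight34} and Theorem~\ref{thm:auction} are proved in Appendix~\ref{app:general}.

\section{Achieving $0.42$-robustness for Matroids}\label{sec:matroid}

We now turn to the question of Tang et al., in which the ratio $1/2$ for honest players must be kept in full.

\begin{theorem}\label{thm:robust}
For every matroid and all reward distributions, there is a randomized dynamic threshold policy that is $0.42$-robust.
\end{theorem}

This is nearly optimal, and the randomization is necessary.

\begin{theorem}[Near-tightness of Theorem~\ref{thm:robust}]\label{thm:hard}
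There is a single-item instance on which no randomized dynamic threshold policy is $0.43$-robust. For every $\alpha>3/8$, there is a single-item instance with three players on which no deterministic dynamic threshold policy is $\alpha$-robust.
\end{theorem}

If the searcher asks for the same ratio against all behavior, we can determine the ex-ante constant exactly.

\begin{theorem}\label{thm:mix}
For every matroid and all reward distributions, there is a deterministic dynamic threshold policy with $\umix\ge\EA/(5-4\ln2)$.
\end{theorem}

\begin{proposition}[Tightness of Theorem~\ref{thm:mix}]\label{prop:tightmix}
For every $\alpha>1/(5-4\ln2)$, there is a single-item instance on which every dynamic threshold policy has $\umix<\alpha\,\EA$. There is also one on which every such policy has $\umix<0.46\,\OPT$.
\end{proposition}

We prove the two guarantees below. Theorem~\ref{thm:hard} and Proposition~\ref{prop:tightmix} are proved in Appendix~\ref{app:matroid}. Throughout, we discard loops and players whose reward is almost surely zero, and we assume that some player remains.

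\subsection{Blocks and Levels}

The case $c=1$ of the next lemma is due to Abdi et al.\ \cite{ABHM}, and the proof is the same.

\begin{lemma}[Blocks]\label{lem:blocks}
Let $c>0$. There are a partition $U_1,\dots,U_k$ of the players and numbers $\theta_1\ge\dots\ge\theta_k>0$ with the following properties. Let $r_j$ be the rank function on $U_j$ after contracting $U_1\cup\dots\cup U_{j-1}$, and let $b_i=\E[(X_i-\theta_j)^+]$ for $i\in U_j$. Then
\[
b(F)\le c\,\theta_jr_j(F)\quad\text{for all }F\subseteq U_j,\qquad b(U_j)=c\,\theta_jr_j(U_j).
\]
Moreover, $\EA\le(1+c)\Theta_c$, where $\Theta_c=\sum_j\theta_jr_j(U_j)$.
\end{lemma}

\begin{proof}
For $F\ne\emptyset$, let $\theta(F)>0$ be the unique root of $\sum_{i\in F}\E[(X_i-\theta)^+]=c\,\theta r(F)$. Let $\theta_1=\max_F\theta(F)$, and let $U_1$ be a maximizer of largest cardinality. The displayed conditions hold for $j=1$. Adding a spanned element does not decrease $\theta(F)$, so $U_1$ is a flat. Contracting it creates no loops, and we continue recursively. At price $\theta_1$, subtracting the equality for $U_1$ from the inequality for $U_1\cup F$ shows that $\theta_2\le\theta_1$.

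Let $(a_i)$ be feasible for $\EA$, and put $x_i=\E[a_i(X_i)]$. For $i\in U_j$ we have $\E[X_ia_i(X_i)]\le\theta_jx_i+b_i$. The $b_i$ sum to $c\,\Theta_c$. With $\theta_{k+1}=0$, the rank constraints give
\[
\sum_j\theta_jx(U_j)=\sum_j(\theta_j-\theta_{j+1})\,x(U_1\cup\dots\cup U_j)\le\Theta_c.\qedhere
\]
\end{proof}

A union of independent sets of these minors is independent in the original matroid. So we may run a separate policy in each block. From now on we fix one block $U=\{1,\dots,N\}$, with rank function $r$, and scale its rewards so that $\theta_j=1$. Thus
\begin{equation}\label{eq:dense}
b_i=\E[(X_i-1)^+],\qquad b(U\setminus F)\ge c\,(r(U)-r(F))\quad\text{for all }F\subseteq U.
\end{equation}
Put $p_i=\Pr[X_i>1]$. When $b_i>0$, put $m_i=\E[X_i\mid X_i>1]=1+b_i/p_i$. Let $b^{>i}$ be the vector $b$ with its first $i$ coordinates set to zero.

For a set $A\subseteq U$, weights $w\ge0$ and $t>0$, define
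\[
\varphi_t(A,w)=\min_{A\subseteq F\subseteq U}\big\{t\,(r(F)-r(A))+w(U\setminus F)\big\}.
\]
We show below that there is a largest minimizer $F_t(A,w)$. The \emph{level} of player $i$ is
\[
\ell_i(A,w)=\sup\{t\in(0,c]:i\in F_t(A,w)\},\qquad\text{where }\sup\emptyset=0.
\]
In rank one, $\ell_i(\emptyset,b^{>i})$ is simply the remaining expected excess $\sum_{j>i}b_j$.

Call $g:[0,c]\to\mathbb R$ a \emph{profile} if it is concave, nondecreasing and continuously differentiable, with $g(0)=0$. Let $\mu$ be the measure on $(0,c]$ with $\mu([z,c])=g'(z)$, so that $g(z)=\int\min\{t,z\}\,d\mu(t)$. Define
\[
\Phi_g(A,w)=\int\varphi_t(A,w)\,d\mu(t).
\]
For example, $g(z)=z$ gives $\Phi_g=\varphi_c$. The next lemma says that the same level bounds both the cost of accepting a player and the gain required from him. We write $e_i$ for the $i$th unit vector.

\begin{lemma}[Levels]\label{lem:levels}
Let $g$ be a profile, and let $\beta\ge0$.
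\begin{enumerate}
\item[(a)] The level $\ell_i(A,w)$ is nondecreasing in $A$.
\item[(b)] If $i\in\spn(A)$, then $\Phi_g(A+i,w)=\Phi_g(A,w)=\Phi_g(A,w+\beta e_i)$.
\item[(c)] If $i\notin\spn(A)$ and $\ell=\ell_i(A,w)$, then
\[
0\le\Phi_g(A,w)-\Phi_g(A+i,w)\le g(\ell),\qquad
\Phi_g(A,w+\beta e_i)-\Phi_g(A,w)\le\beta g'(\ell).
\]
\item[(d)] $\Phi_g(A,0)=0$ and $\Phi_g(A,b)=g(c)\,(r(U)-r(A))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimizers in $\varphi_t(A,w)$ are those of the submodular function $\chi_t(F)=t\,r(F)-w(F)$ over $F\supseteq A$. Let $t\le t'$ and $A'\subseteq A$. Let $F$ be a minimizer for $(t,A)$, and $F'$ a minimizer for $(t',A')$. Then
\[
\chi_t(F\cup F')-\chi_t(F)\le\chi_t(F')-\chi_t(F\cap F')\le\chi_{t'}(F')-\chi_{t'}(F\cap F')\le0.
\]
So $F\cup F'$ is a minimizer for $(t,A)$. Hence the largest minimizer exists, grows with $A$ and shrinks with $t$. This proves (a). Adding a spanned element to $F$ does not increase $\chi_t$. Therefore the largest minimizer is a flat, and (b) follows.

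For (c), let $M$ and $M^+$ be the minima of $\chi_t$ over the supersets of $A$ and of $A+i$, respectively. Then $M\le M^+\le M+t$, and
\[
\varphi_t(A,w)-\varphi_t(A+i,w)=t-(M^+-M)\in[0,t].
\]
Suppose that $\ell<\tau<t\le c$. The flat $G=F_\tau(A,w)$ does not contain $i$. So every $F\supseteq A+i$ has $r(F\cup G)\ge r(G)+1$, and
\begin{align*}
\chi_t(F)&\ge\chi_t(F\cap G)+\chi_t(F\cup G)-\chi_t(G)\\
&\ge M+\big[\chi_\tau(F\cup G)-\chi_\tau(G)\big]+(t-\tau)\ \ge\ M+t-\tau.
\end{align*}
Letting $\tau\downarrow\ell$, we get $\varphi_t(A,w)-\varphi_t(A+i,w)\le\min\{t,\ell\}$ for all $t\le c$. Integrating gives the first bound in (c). Next, raising $w_i$ by $\beta$ raises $\varphi_t$ by at most $\beta$. It does not raise $\varphi_t$ when $t<\ell$, because then $i\in F_t(A,w)$. Integrating gives the second bound.

For (d), take $F=A$ when $w=0$. When $w=b$ and $t\le c$, \eqref{eq:dense} shows that $F=U$ is a minimizer.
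\end{proof}

Each of our policies skips player $i$ if $b_i=0$ or if $i$ is spanned by the accepted set.

\subsection{Proof of Theorem~\ref{thm:mix}}\label{sec:mixproof}

Let $g$ be the inverse of the function $V\mapsto\int_0^V\frac{2\,dv}{1+\sqrt{1-v}}$ on $[0,1]$. This function takes the value $c_0=4-4\ln2$ at $V=1$. So $g$ is a profile on $[0,c_0]$, with
\[
g(c_0)=1,\qquad g'=\tfrac12\big(1+\sqrt{1-g}\big).
\]
Use the blocks for $c=c_0$, and let $\Psi_i(A)=\Phi_g(A,b^{>i})$. For skipped players, \eqref{eq:step} holds because $\Psi_{i-1}(A)=\Psi_i(A)$. For any other player $i$, put $\ell=\ell_i(A,b^{>i})$ and $V=g(\ell)\le1$, and announce
\[
T=\sqrt{m_iV}.
\]
Write $\sigma=\sqrt{1-V}$. By Proposition~\ref{prop:geo}(b) and the AM--GM inequality, every admissible response has
\[
\gain(V)\ge p_i\Big(m_i-\sqrt{m_i(1-\sigma)(1+\sigma)}\Big)
\ge p_i\Big(m_i-\frac{m_i(1-\sigma)+1+\sigma}{2}\Big)=b_i\,g'(\ell).
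\]
By Lemma~\ref{lem:levels}(c), this implies \eqref{eq:step}. The block therefore earns at least $\Psi_0(\emptyset)=r(U)$. Summing over the blocks gives $\umix\ge\Theta_{c_0}\ge\EA/(5-4\ln2)$. \qed

\subsection{Proof of Theorem~\ref{thm:robust}}

We bound every weighted sum $\lambda\uns+\us$, and then use convexity. For $z\in[0,1]$, define
\[
L(z)=\int_0^1\frac{1-\xi}{1-\xi z}\,d\xi,\qquad f'(z)=1-L(z)f(z),\quad f(0)=0,\qquad s=f(1).
\]
The function $L$ is continuous and increases from $1/2$ to $1$. Hence $0\le f(z)\le z$, the function $f$ is increasing and concave, and $s<1$. In Appendix~\ref{app:const} we check that $s>0.71$.

\begin{lemma}\label{lem:weighted}
Let $\lambda\ge0$, $\eta=(1-s)/(\lambda+s)$ and $c=1+\eta$. There is a randomized dynamic threshold policy with $\lambda\uns+\us\ge(1+\lambda)\Theta_c$.
\end{lemma}

\begin{proof}
We work in one block. The choice of $\eta$ gives $\lambda\eta=1-cs$. So $g(z)=c\,f(z/c)$ is a profile with
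\begin{equation}\label{eq:g}
g\le g(c)=cs\le1,\qquad g'(z)=1-g(z)\,L(z/c)/c.
\end{equation}
Let $D_i$ be an auxiliary random set that contains each $j>i$ independently with probability $p_j$.

\emph{The policy.} Suppose that player $i$ arrives at $A$ and is not skipped. Put
\[
\ell=\ell_i(A,b^{>i}),\qquad\rho=\Pr[\,i\notin\spn(A\cup D_i)\,].
\]
Draw a fresh uniform $\xi\in[0,1)$, and announce the threshold $\min\{m_i,T_\xi\}$, where
\[
T_\xi=1+\rho\eta+(c-\ell)\frac{\xi}{1-\xi}.
\]
We analyze this policy with one potential for each setting:
\begin{align*}
\Psi^{\mathsf{ns}}_i(A)&=\varphi_c(A,b^{>i})-\eta\,\E\big[r(A\cup D_i)-r(A)\big],\\
\Psi^{\mathsf{s}}_i(A)&=\E\big[r(A\cup D_i)-r(A)+\Phi_g(A\cup D_i,b^{>i})\big].
\end{align*}
Both vanish for $i=N$. By Lemma~\ref{lem:levels}(b), neither changes at a skipped player. We verify \eqref{eq:step} for the other players, dropping the index from $X_i$, $p_i$, $m_i$ and $D_i$.

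\emph{Honest players.} Lemma~\ref{lem:levels}(c), applied to the identity profile, gives
\[
\Psi^{\mathsf{ns}}_i(A)-\Psi^{\mathsf{ns}}_i(A+i)\le h:=\ell-\eta(1-\rho),\qquad
\Psi^{\mathsf{ns}}_{i-1}(A)-\Psi^{\mathsf{ns}}_i(A)\le b_i-p\rho\eta.
\]
Let $\tau=1+\rho\eta$, so that $\tau-h=c-\ell\ge0$ and $T_\xi\ge\tau$. For $x>\tau$ we have $\Pr[T_\xi\le x]=(x-\tau)/(x-h)$. Averaging over $X$ and $\xi$,
\[
\E[X-h;\,X\ge T_\xi]\ge\E[(X-\tau)^+]\ge\E[X-\tau;\,X>1]=b_i-p\rho\eta.
\]
If $m\ge h$, capping the threshold at $m$ adds only nonnegative terms to the left side. If $m<h$, the threshold is always $m$, and
\[
\gain(h)=\E[X-h;\,X\ge m]\ge\E[X-h;\,X>1]\ge b_i-p\rho\eta.
\]
In both cases \eqref{eq:step} holds.

\emph{Strategic players.} Let $I_D=\one\{i\notin\spn(A\cup D)\}$ and $\ell_D=\ell_i(A\cup D,b^{>i})$. Then $\E[I_D]=\rho$, and $\ell_D\ge\ell$ by Lemma~\ref{lem:levels}(a). Let $V=\Psi^{\mathsf{s}}_i(A)-\Psi^{\mathsf{s}}_i(A+i)$. A realization of $D$ contributes $1$ to this difference if $I_D=0$. If $I_D=1$, it contributes a number in $[0,g(\ell_D)]$, by Lemma~\ref{lem:levels}(c). Hence
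\begin{equation}\label{eq:V}
0\le V\le1-\rho+\E[I_D\,g(\ell_D)]\le1.
\end{equation}
We pass from $\Psi^{\mathsf{s}}_i(A)$ to $\Psi^{\mathsf{s}}_{i-1}(A)$ in two steps. First we add $i$ to $D$ with probability $p$. This changes the potential by $p\,(1+\Psi^{\mathsf{s}}_i(A+i)-\Psi^{\mathsf{s}}_i(A))=p(1-V)$. Then we restore the weight $b_i$. By Lemma~\ref{lem:levels}(b,c),
\begin{equation}\label{eq:inc}
\Psi^{\mathsf{s}}_{i-1}(A)-\Psi^{\mathsf{s}}_i(A)\le p(1-V)+b_i\,\E[I_D\,g'(\ell_D)].
\end{equation}
For each $\xi$, Proposition~\ref{prop:geo}(a) with $B=\{X>1\}$ gives
\begin{equation}\label{eq:gain}
\gain(V)\ge(p+b_i)\Big(1-\frac{V}{\min\{m,T_\xi\}}\Big)\ge p(1-V)+b_i\Big(1-\frac{V}{T_\xi}\Big).
\end{equation}
If $T_\xi\le m$, the last inequality follows from $T_\xi\ge1$. Otherwise the middle expression equals $p(1-V)+b_i$.

It remains to compare the coefficients of $b_i$. Put
\[
\overline T_\xi=c+(c-\ell)\frac{\xi}{1-\xi}=\frac{c-\xi\ell}{1-\xi}.
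\]
Then $1-\rho+\rho\overline T_\xi\le T_\xi\le\overline T_\xi$. By \eqref{eq:V}, we have $T_\xi-V\ge\E_D[I_D(\overline T_\xi-g(\ell_D))]\ge0$. Therefore
\[
1-\frac{V}{T_\xi}\ge\E_D\Big[I_D\Big(1-\frac{g(\ell_D)}{\overline T_\xi}\Big)\Big].
\]
Also $\E_\xi[1/\overline T_\xi]=L(\ell/c)/c\le L(\ell_D/c)/c$. By \eqref{eq:g}, it follows that $\E_\xi[1-V/T_\xi]\ge\E[I_D\,g'(\ell_D)]$. Together with \eqref{eq:inc} and \eqref{eq:gain}, this proves \eqref{eq:step}.

\emph{Combining the two settings.} Let $\Delta=r(U)-\E[r(D_0)]$. Lemmas~\ref{lem:pot} and~\ref{lem:levels}(d) show that, in this block,
\[
\uns\ge r(U)+\eta\Delta,\qquad\us\ge r(U)-(1-cs)\Delta.
\]
Since $\lambda\eta=1-cs$, the terms in $\Delta$ cancel in $\lambda\uns+\us$. Summing over the blocks proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Fix $\lambda\ge0$, and let $\eta=\min\{(1-s)/(\lambda+s),\,c_0-1\}$. If the first term is the minimum, use Lemma~\ref{lem:weighted}. Otherwise use the policy of Section~\ref{sec:mixproof}, which has $\uns,\us\ge\Theta_{c_0}$. In both cases Lemma~\ref{lem:blocks} gives
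\[
\frac{\lambda\uns+\us}{\OPT}\ge\frac{1+\lambda}{2+\eta}
=\frac\lambda2+\frac{2-\lambda\eta}{4+2\eta}
\ge\frac\lambda2+\frac{1+0.71(1+\eta)}{4+2\eta}.
\]
Here we used $\lambda\eta\le1-s(1+\eta)$ and $s>0.71$. The last fraction decreases in $\eta$. It exceeds $0.42$ at $\eta=0.2275$, and $c_0-1<0.2275$. So for every $\lambda\ge0$, some policy satisfies
\begin{equation}\label{eq:sep}
\lambda\uns+\us>(\lambda/2+0.42)\,\OPT.
\end{equation}

There is also a policy with $\uns>\OPT/2$. Take the blocks for $c=1$, and offer the scaled threshold $1$ to every player who is not skipped, as in \cite{ABHM}. Let $A$ be the final accepted set of a block. The players in $A$ and the players outside $\spn(A)$ were all unspanned on arrival. By independence and \eqref{eq:dense}, the block earns at least
\[
\E\big[|A|+b(U\setminus\spn(A))+b(A)\big]\ge r(U)+\E[b(A)]>r(U).
\]
Hence $\uns>\Theta_1\ge\OPT/2$.

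The pairs $(\uns,\us)/\OPT$ of randomized policies form a convex set $K$. Suppose that $K$ is disjoint from $[1/2,\infty)\times[0.42,\infty)$. Then there is a nonzero $(\mu_1,\mu_2)\ge0$ such that $\mu_1x+\mu_2y\le\mu_1/2+0.42\mu_2$ for all $(x,y)\in K$. If $\mu_2>0$, this contradicts \eqref{eq:sep}. If $\mu_2=0$, it contradicts the preceding paragraph.
\end{proof}

\section{Conclusion and Future Directions}

A searcher who uses thresholds and does not know who is strategic must lose something, even with one item. The loss stays bounded under every downward-closed constraint, since she can always keep $3/4$ of the optimal online value.

We have not determined the optimal robustness exactly. We expect the upper bound from the proof of Theorem~\ref{thm:hard}, about $0.4298$, to be the true value. For deterministic single-item policies, the value lies between the $\frac{1-1/e}{2}$ of \cite{TXZZ} and $3/8$. Finally, Propositions~\ref{prop:tight34} and~\ref{prop:tightmix} let a player decide whether to be strategic after seeing his threshold. If types are fixed before the thresholds are drawn, randomization may improve both constants.

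\appendix

\section{Missing Proofs in Section~\ref{sec:general}}\label{app:general}

\begin{proof}[Proof of Proposition~\ref{prop:tight34}]
Let $N$ be large. The searcher may accept $k=\lceil N/2+N^{2/3}\rceil$ players. Each reward is $2$ with probability $1/2$, is $N$ with probability $1/N$, and is $0$ otherwise. Its mean is $2$. Consider the policy that accepts every positive reward while there is room. By Chebyshev's inequality, each player finds room with probability $1-o(1)$, independently of his own reward. So $\ON\ge(2-o(1))N$.

Let a player be strategic if $T\le2$ and honest if $T>2$. In the first case he is always accepted, and $\gain(1)=1$. In the second case only the reward $N$ can be accepted, and $\gain(1)\le1$. The payoff is the sum of these gains plus the expected number of accepted players. It is therefore at most $N+k=(3/2+o(1))N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auction}]
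Let $W_i(A)$ be the optimal online welfare from the buyers after $i$ when the items in $A$ are sold. Suppose that buyer $i$ arrives at $A$. For a bundle $S$ of unsold items, put $V(S)=\frac34(W_i(A)-W_i(A\cup S))\ge0$. Let $S^*$ be the random bundle that the optimal online policy gives him. Put $R=\E[X_i(S^*)]$ and $C=\E[V(S^*)]$, so that
\[
W_{i-1}(A)-W_i(A)=R-\tfrac43C\ge0.
\]
If $C>0$, post the prices $\kappa V(S)$, where $\kappa=\sqrt{R/C}\ge1$. Let $S$ be the bundle bought, and put $v=\E[X_i(S)]$ and $\gamma=\E[V(S)]$. A utility maximizer has $v-\gamma\ge v-\kappa\gamma\ge R-\kappa C$. For a value maximizer, the rule $S^*$ is feasible because $R\ge\kappa C$. So $v\ge R$ and $v\ge\kappa\gamma$, which give $v-\gamma\ge R(1-1/\kappa)$. For both types,
\[
v-\gamma\ge R-\sqrt{RC}\ge\tfrac34R-C=\tfrac34\big(W_{i-1}(A)-W_i(A)\big).
\]
If $C=0$, offer only the bundles with $V(S)=0$, at price zero. Then $v\ge R$ and $\gamma=0$, so the same bound holds. As in Lemma~\ref{lem:pot}, the welfare collected so far plus $\frac34W_i$ does not decrease in expectation.
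\end{proof}

\section{Missing Proofs in Section~\ref{sec:matroid}}\label{app:matroid}

Both constructions below modify the classic hard instance, in which a sure reward is followed by a \emph{long shot}, that is, a very large reward of very small probability.

\subsection{Proof of Theorem~\ref{thm:hard}}

Suppose that every single-item instance has an $\alpha$-robust policy. We show that $\alpha<0.43$.

\xhdr{The instances}
Fix $n\ge2$, a finite set $Y\subset(1,\infty)$, and a probability distribution $\pi$ on $\{1,\dots,n\}\times Y$. Player $0$ comes first and has reward $1$. For $i=1,\dots,n$, let
\[
X_i=\begin{cases}
1/(n\varepsilon^2)&\text{with probability }\varepsilon^2,\\
y&\text{with probability }\varepsilon\pi_{iy},\text{ for each }y\in Y,\\
0&\text{otherwise.}
\end{cases}
\]
Put $B_i=1-i/n$. The constants in $O(\cdot)$ below depend only on $n$ and $Y$. Consider the event that exactly one long shot occurs, and the event that exactly one of $X_1,\dots,X_n$ is positive and it lies in $Y$. These disjoint events give
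\begin{equation}\label{eq:opt}
\OPT\ge2+\varepsilon\sum_{i,y}\pi_{iy}(y-1)-O(\varepsilon^2).
\end{equation}

A single-item policy is a distribution over vectors $(T_0,\dots,T_n)$. Fix one such vector. If $T_0\le1$, put $v_1=\dots=v_n=0$. Otherwise let $v_i=1/y$ for the smallest $y\in Y$ with $T_i\le y$, and let $v_i=0$ if there is no such $y$. We claim that
\begin{align}
\uns&\le1+\varepsilon\sum_{i,y}\pi_{iy}\one\{v_i\ge1/y\}\,(y-B_i)+O(\varepsilon^2),\label{eq:H}\\
\us&\le G(v)+O(\varepsilon),\qquad\text{where }G(v)=\frac1n\sum_{i=1}^n\prod_{1\le j<i}\Big(1-\frac{v_j}{n}\Big).\label{eq:S}
\end{align}
If $T_0\le1$, both payoffs equal $1$ and the claim holds. So let $T_0>1$.

An honest player $i$ is reached with probability at most $1-\varepsilon\sum_{j<i}\sum_y\pi_{jy}\one\{T_j\le y\}+O(\varepsilon^2)$. Once reached, he contributes at most $1/n+\varepsilon\sum_y\pi_{iy}\,y\,\one\{T_i\le y\}$. Summing over $i$ gives \eqref{eq:H}.

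For small $\varepsilon$, a strategic player $j$ with $T_j\le y\in Y$ can pool all his positive rewards with enough zeros to have posterior mean $y$. So he is accepted with probability at least $\E[X_j]/y\ge1/(ny)$. Once reached, player $i$ contributes at most $\E[X_i]=1/n+O(\varepsilon)$. This gives \eqref{eq:S}.

Take an $\alpha$-robust policy for each $\varepsilon$, and let $\varepsilon\to0$. The vector $v$ takes finitely many values, so its law converges along a subsequence. By \eqref{eq:opt}--\eqref{eq:S}, the limiting law satisfies
\begin{equation}\label{eq:limit}
\E[G(v)]\ge2\alpha,\qquad
\sum_{i,y}\pi_{iy}\Big(\Pr[v_i\ge1/y]\,(y-B_i)-\frac{y-1}{2}\Big)\ge0.
\end{equation}

\xhdr{Deterministic policies}
If the policies are deterministic, the limiting law is a point mass. Take $n=2$, $Y=\{y\}$ and $\pi_{1y}=1$. Then \eqref{eq:limit} forces $v_1=1/y$, and so $2\alpha\le1-1/(4y)$. For $\alpha>3/8$, this fails when $y$ is close to $1$. This proves the second statement of the theorem.

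\xhdr{Randomized policies}
The laws with $\E[G(v)]\ge2\alpha$ form a compact convex set. The second expression in \eqref{eq:limit} is bilinear in $\pi$ and the law. By the minimax theorem, a single law satisfies \eqref{eq:limit} for every $\pi$. For this law,
\begin{equation}\label{eq:marg}
\Pr[v_i\ge1/y]\ge\frac{y-1}{2(y-B_i)}\qquad\text{for all }i\text{ and all }y\in Y.
\end{equation}
Let $Z_j=e^{-v_j/n}\ge1-v_j/n$, and let $Z_j^*$ be its nondecreasing quantile function. We use the classical rearrangement bound
\[
\E\Big[\prod_{j<i}Z_j\Big]
=\int_{z\ge0}\Pr[Z_j>z_j\text{ for all }j<i]\,dz
\le\int_{z\ge0}\min_{j<i}\Pr[Z_j>z_j]\,dz
=\int_0^1\prod_{j<i}Z_j^*(w)\,dw.
\]
For $w\ge1/2$ we bound $Z_j^*(w)$ by $1$. For $w=\xi/2$ with $\xi\in(0,1)$, \eqref{eq:marg} gives $Z_j^*(w)\le e^{-1/(ny)}$ for every $y\in Y$ with $y>(1-\xi B_j)/(1-\xi)$. Let $Y$ increase to a dense subset of $(1,\infty)$, and then let $n\to\infty$. By dominated convergence,
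\[
2\alpha\le\frac12+\frac12\int_0^1S(\xi)\,d\xi,
\]
where
\[
S(\xi)=\int_0^1\exp\Big(-\int_B^1\frac{1-\xi}{1-\xi z}\,dz\Big)\,dB
=\frac{(1-\xi)^{(1-\xi)/\xi}-(1-\xi)}{2\xi-1}.
\]
The closed form is extended by continuity at $0$, $1/2$ and $1$. The function $S$ is convex, because $(1-\xi)/(1-\xi z)$ is concave in $\xi$. So the trapezoid rule overestimates its integral. The following values are rounded up.
\begin{center}\small
\begin{tabular}{c|cccccccc}
$\xi$&0&.1&.2&.3&.4&.5&.6&.7\\
$S(\xi)$&.63213&.64073&.65067&.66232&.67621&.69315&.71442&.74228\\\hline
$\xi$&.8&.85&.9&.925&.95&.975&1&\\
$S(\xi)$&.78124&.80785&.84283&.86538&.89348&.93132&1&
\end{tabular}
\end{center}
They give $\int_0^1S<0.71994$. Hence $\alpha\le\frac14(1+\int_0^1S)<0.43$. \qed

\subsection{Proof of Proposition~\ref{prop:tightmix}}

Player $0$ comes first and has reward $1$. For $i=1,\dots,n$, put
\[
V_i=1-\frac in,\qquad y_i=1+\sqrt{1-V_i},\qquad q_i=\frac{V_i}{n\,y_i(y_i-V_i)}.
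\]
The reward $X_i$ is $y_i$ with probability $q_i$, is $1/(n\varepsilon)$ with probability $\varepsilon$, and is $0$ otherwise. We let $\varepsilon\to0$ first, and then $n\to\infty$.

Let player $i$ be strategic if $T\le y_i$ and honest otherwise. In the first case he can pool all his positive rewards with zeros at mean $y_i$. So he is accepted with probability at least $\E[X_i]/y_i=1/(n(y_i-V_i))$, a number that is at most $1$. Hence $\gain(V_i)\le\E[X_i](1-V_i/y_i)=1/n$. In the second case only the long shot can be accepted, so again $\gain(V_i)\le1/n$.

By backward induction, players $i+1,\dots,n$ yield at most $V_i$ under any thresholds. Player $0$ offers $1=V_0$. Thus every policy has $\umix\le1$.

Substituting $\sigma=\sqrt{1-V}$ in the limiting integrals gives
\[
\sum_iq_i\to\int_0^1\frac{2(1-\sigma)}{1+\sigma}\,d\sigma=4\ln2-2<1,\qquad
\sum_iq_i(y_i-1)\to\int_0^1\frac{2\sigma(1-\sigma)}{1+\sigma}\,d\sigma=3-4\ln2.
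\]
The ex-ante relaxation can therefore take every positive reward of players $1,\dots,n$, and give the remaining probability to player $0$. The value of this solution is $2+\sum_iq_i(y_i-1)-n\varepsilon$, which tends to $5-4\ln2$.

For the second statement, use $y_i=2$ instead. The proof that $\umix\le1$ is unchanged. Now $\sum_iq_i\to\ln2-1/2$, and so
\[
\OPT\to2+\big(1-e^{1/2-\ln2}\big)=3-\frac{\sqrt e}{2}>\frac1{0.46}.\tag*{\qed}
\]

\subsection{The Constant $s$}\label{app:const}

Expanding $L$ as a power series gives
\[
\Lambda(z):=\int_0^zL=\sum_{k\ge1}\frac{z^k}{k^2(k+1)},\qquad
s=e^{-\Lambda(1)}\int_0^1e^{\Lambda(z)}\,dz.
\]
We have $e^{-\Lambda(1)}=e^{1-\pi^2/6}>0.5246$ and $\int_0^1\Lambda=\pi^2/3-3>0.2898$. Keeping the first terms of each series,
\[
\Lambda^2\ge\frac{z^2}4+\frac{z^3}{12}+\frac{5z^4}{144}+\frac{37z^5}{2160},\qquad
\Lambda^3\ge\frac{z^3}8+\frac{z^4}{16}.
\]
So $\frac12\int_0^1\Lambda^2>0.0569$ and $\frac16\int_0^1\Lambda^3>0.0072$. Since $e^\Lambda\ge1+\Lambda+\Lambda^2/2+\Lambda^3/6$, we obtain $s>0.5246\cdot1.3539>0.71$.

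\end{document}
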